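# Exact Magnetoconductance Autocorrelation Function for Chaotic Microstructures with Any Number of Channels

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the random matrix model for the field dependence of transport through a chaotic cavity with ideal leads and broken time-reversal symmetry. For every channel number $M$ and every field difference $\Delta B$, the conductance autocorrelation function is proportional to the difference of the squares of two elementary double integrals. This formula follows from the complete joint distribution of the scattering matrices at the two fields, which we show to be determinantal. It reproduces the three known terms of the small-field expansion, and the squared Lorentzian for large $M$. For two equal leads we prove that the autocorrelation function contains a term proportional to $|\Delta B|^{M+1}$, and we find its coefficient. This establishes, and extends to all even $M$, a singularity previously seen numerically for $M=2$.

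---

The conductance of a ballistic quantum dot fluctuates reproducibly when a magnetic field is varied [1,2]. The basic measure of these fluctuations is the autocorrelation function $C=\langle\delta g(B)\,\delta g(B+\Delta B)\rangle$ of the dimensionless conductance. For a chaotic dot with ideal leads, random matrix theory makes $C$ a universal function of the total channel number $M$ and of a parameter $t\propto(\Delta B)^2$.

For $M\gg1$ this function is a squared Lorentzian [3–5]. Experiments often have only a few channels, and there the problem is harder, because $C$ is a four-point function of the scattering matrix. Gossiaux, Pluhař and Weidenmüller [6] expressed it as a graded integral over 32 variables and extracted the terms of order $1$, $t$ and $t^2$. Their simulations for $M=2$ also indicated a singularity at $\Delta B=0$. Pluhař and Weidenmüller [7] added the leading terms for large $t$ and for large $M$. Exact results at finite $M$ exist for the parametric two-point function [8], and for the distributions of the first derivatives of the scattering matrix [9] and of the conductance [10]. As far as we know, $C$ itself has remained unknown.

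In the present paper we calculate $C$ for all $t$ and $M$. The result is Eq. (36). We do not use supersymmetry. Instead we determine the joint distribution of the two scattering matrices, Eqs. (31) and (32). It implies an identity, Eq. (34), that reduces the four-point function to two double integrals.

The derivation draws on several earlier ideas. Representing a perturbation by a few closed auxiliary channels is the idea of the stub model [11], and perturbations of finite rank in closed systems were solved in Ref. [12]. A related determinantal structure governs the reflection eigenvalues of a cavity with a non-ideal lead [13]. We also use matrix integrals from the theory of random matrix products [14]. The distribution that we find belongs to the class of cyclic polynomial ensembles [15].

Section 1 defines the model and reduces it to a perturbation of finite rank. That problem is solved in Section 2. Section 3 contains the exact results, and Section 4 their limiting forms. We conclude in Section 5. Two Appendices supply the estimates and matrix integrals used along the way.

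## 1. Formulation of the Problem

### 1.1 The Model

We use the model of Ref. [6]. The Hamiltonians of the closed dot at the two fields are the $N\times N$ matrices

$$
H^{(1)}=H^{I}-\sqrt{t/N}\,H^{II},\qquad H^{(2)}=H^{I}+\sqrt{t/N}\,H^{II}. \tag{1}
$$

Here $H^{I}$ and $H^{II}$ are independent members of the Gaussian unitary ensemble (GUE), normalized by $\langle|H_{\mu\nu}|^2\rangle=1/N$. The parameter $b=2\sqrt t$ is the flux difference through the dot in flux quanta, up to a factor of order unity.

The leads couple ideally to the first $M$ basis states. The scattering matrix of a Hamiltonian $H$ is then

$$
S=\frac{1-iK}{1+iK},\qquad K_{ab}=[(z-H)^{-1}]_{ab},\quad a,b\le M, \tag{2}
$$

taken at the Fermi energy $z=0$. The two leads carry $M_1\ge1$ and $M_2=M-M_1\ge1$ channels, with projectors $P_1$ and $P_2$. In Ref. [6], $M_1=M_2$. The conductance, including spin, and its autocorrelation function are

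$$
g=2\,\mathrm{tr}\,(P_1SP_2S^\dagger),\qquad C(t,M)=\lim_{N\to\infty}\langle\delta g^{(1)}\delta g^{(2)}\rangle , \tag{3}
$$

where $\delta g=g-\langle g\rangle$.

### 1.2 Characters

The central object is the unitary matrix $V=S^{(1)\dagger}S^{(2)}$. For functions $f_1,\dots,f_n$ and a normal $n\times n$ matrix $X$ with eigenvalues $x_j$, we write

$$
[f_1,\dots,f_n](X)=\frac{\det[f_i(x_j)]}{\Delta(x)},\qquad \Delta(x)=\prod_{i<j}(x_i-x_j). \tag{4}
$$

The irreducible characters of $\mathrm U(M)$ are labelled by integers $\mathbf l=(l_1>\dots>l_M)$ of either sign:

$$
\chi_{\mathbf l}(V)=[v^{l_1},\dots,v^{l_M}](V). \tag{5}
$$

The trivial character has the label $\mathbf l^0=(M-1,\dots,0)$. Complex conjugation, denoted by a star, replaces each $l_j$ by $M-1-l_j$ and reverses their order. A distribution that is invariant under unitary conjugation is fixed by the averages $\langle\chi_{\mathbf l}\rangle$. We shall calculate all of them.

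### 1.3 Reduction to a Perturbation of Finite Rank

Let $t>0$. Dividing $H^{(r)}$ by $\sqrt{1+t/N}$ changes $S^{(r)}$ by $O(1/N)$ in norm. We may therefore take both Hamiltonians to be normalized GUE matrices. Corresponding elements then have the correlation coefficient $e^{-2t_N/N}$, with $t_N\to t$.

More generally, let the element $(\mu,\nu)$ have the correlation coefficient $e^{-\epsilon_\mu-\epsilon_\nu}$, with $\epsilon_\mu\ge0$. Mehler's formula for correlated Gaussian variables gives

$$
\langle f(H^{(1)})\,h(H^{(2)})\rangle=\Big\langle f\,\exp\Big(-\sum_\mu\epsilon_\mu L_\mu\Big)h\Big\rangle_{\rm GUE}, \tag{6}
$$

where, with $\partial_{\mu\nu}=\partial/\partial H_{\mu\nu}$,

$$
L_\mu=\sum_\nu\Big(H_{\mu\nu}\partial_{\mu\nu}+H_{\nu\mu}\partial_{\nu\mu}-\frac2N\,\partial_{\mu\nu}\partial_{\nu\mu}\Big). \tag{7}
$$

The $L_\mu$ are non-negative self-adjoint operators on $L^2(\mathrm{GUE})$. They commute, since all are diagonal in the Hermite basis.

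Our model corresponds to the operator $\mathcal L=(t_N/N)\sum_\mu L_\mu$. We compare it with

$$
\mathcal L_m=\frac tm\sum_{\mu\in J}L_\mu,\qquad J=\{M+1,\dots,M+m\},
$$

which concentrates the same total decorrelation on $m$ rows and columns.

Let $f$ and $h$ be polynomials in the elements of $S$ and $S^\dagger$. Let $h_\delta$ be $h$ evaluated at $z=i\delta/N$, with $0<\delta<1$. In Appendix 6.1 we prove the $L^2$ bounds

$$
\|h-h_\delta\|\le c_0\,\delta^{1/4},\qquad \|L_\mu h_\delta\|\le c_\delta, \tag{8}
$$

with constants independent of $N$ and $\mu$.

Up to terms whose coefficients have total absolute value $o(1)$ as $N\to\infty$, we have $\mathcal L-\mathcal L_m=t\sum_{\mu>M}d_\mu L_\mu$. Here $d_\mu=(N-M)^{-1}-m^{-1}\mathbf 1_{\mu\in J}$, so that $\sum d_\mu=0$ and $\sum d_\mu^2\le1/m$. The function $h_\delta$ is invariant under permutations of the indices $\mu>M$. Hence

$$
\Big\|\sum_{\mu>M} d_\mu L_\mu h_\delta\Big\|^2=\tfrac12\|L_{M+1}h_\delta-L_{M+2}h_\delta\|^2\sum_{\mu>M} d_\mu^2\le\frac{2c_\delta^2}{m}.
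$$

Both $e^{-\mathcal L}$ and $e^{-\mathcal L_m}$ are contractions, and $|e^{-x}-e^{-x'}|\le|x-x'|$ for $x,x'\ge0$. It follows that

$$
\limsup_{N\to\infty}\|(e^{-\mathcal L}-e^{-\mathcal L_m})h\|\le2c_0\,\delta^{1/4}+t\,c_\delta\sqrt{2/m}. \tag{9}
$$

We let $m\to\infty$ and then $\delta\to0$. This shows that the average (6) may be calculated with $\mathcal L_m$, taking first $N\to\infty$ and then $m\to\infty$.

For $\mathcal L_m$ we have $H^{(2)}=\Lambda H^{(1)}\Lambda+\Xi$, where $\Lambda=\mathrm{diag}(e^{-\epsilon_\mu})$ and $\Xi$ is Gaussian and independent of $H^{(1)}$. The matrix $\Lambda$ equals unity on the channels, and $z=0$. Therefore $H^{(2)}$ has the same scattering matrix as $H^{(1)}+\Pi$, where $\Pi=\Lambda^{-1}\Xi\Lambda^{-1}$.

The element $\Pi_{\mu\nu}$ has variance $(e^{2\epsilon_\mu+2\epsilon_\nu}-1)/N$. With $e_\mu$ the basis vectors, we can thus write

$$
\Pi=\sigma\sum_{\mu\in J}(e_\mu u_\mu^\dagger+u_\mu e_\mu^\dagger),\qquad\sigma^2=e^{2t/m}-1 . \tag{10}
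$$

By the law of large numbers, the Gram matrix of the vectors $e_1,\dots,e_M$ and $(e_\mu\pm u_\mu)/\sqrt2$, $\mu\in J$, tends to unity as $N\to\infty$.

Put $n=2m$, and let $\mathbb K$ be the matrix of $-[H^{(1)}]^{-1}$ between these $M+n$ vectors. We use the following known result, conjectured in Ref. [16] and proved in Ref. [17]: *for a GUE matrix $H$ normalized as above, a diagonal block of $H^{-1}$ of fixed size $d$ converges in distribution to the Cauchy ensemble with density proportional to $\det(1+K^2)^{-d}$.* By unitary invariance, $\mathbb K$ has the limiting density

$$
p(\mathbb K)\propto|\det(1+i\mathbb K)|^{-2(M+n)},\qquad \mathbb K=\begin{pmatrix}K&W^\dagger\\W&K'\end{pmatrix}. \tag{11}
$$

The resolvent identity gives

$$
K^{(1)}=K,\qquad K^{(2)}=K+W^\dagger(Y-K')^{-1}W, \tag{12}
$$

where $Y$ is diagonal and has the eigenvalues $\pm1/\sigma$, each $m$ times. The map (12) is continuous almost everywhere. So for fixed $m$ and $N\to\infty$, the pair of scattering matrices converges in distribution to the pair defined by Eqs. (11) and (12).

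## 2. Solution for Finite Rank

We solve the model (11), (12) for any $n\ge M$ and any real diagonal $Y$ with non-zero eigenvalues $y_j$. We first take the $y_j$ to be distinct. The letter $c$ denotes non-zero constants that do not depend on $\mathbf l$ or on the integration variables.

### 2.1 Separation of Variables

The first step is a factorization of the kind introduced by Hua [18]. We replace $W$ and $K'$ by

$$
\Psi=W(1+iK)^{-1},\qquad X=K'-\Psi K\Psi^\dagger-Y. \tag{13}
$$

The Jacobian is $\det(1+K^2)^n$, and

$$
\det(1+i\mathbb K)=\det(1+iK)\,\det\big(1+\Psi\Psi^\dagger+i(X+Y)\big).
$$

Thus $K$ is independent of $(\Psi,X)$ and has density proportional to $\det(1+K^2)^{-M}$. This means that $S^{(1)}$ is Haar distributed.

Next we apply the Woodbury formula to $(1+iK^{(2)})^{-1}$, using $S=2(1+iK)^{-1}-1$ and $(1+iK)^{-1}W^\dagger=S^{(1)}\Psi^\dagger$. This gives

$$
V=1-2\Psi^\dagger(\Psi\Psi^\dagger+iX)^{-1}\Psi=\frac{1+i\hat\kappa}{1-i\hat\kappa},\qquad\hat\kappa=\Psi^\dagger X^{-1}\Psi . \tag{14}
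$$

Hence $V$ is independent of $S^{(1)}$. Its distribution is invariant under conjugation, because that of $(\Psi,X)$ is invariant under $\Psi\to\Psi u$ for $u\in\mathrm U(M)$.

The character averages are $\langle\chi_{\mathbf l}(V)\rangle=I_{\mathbf l}(M)/I_{\mathbf l^0}(M)$, where

$$
I_{\mathbf l}(\alpha)=\int d\Psi\,dX\;\chi_{\mathbf l}(V)\,\big|\det\big(1+\Psi\Psi^\dagger+i(X+Y)\big)\big|^{-2(\alpha+n)} . \tag{15}
$$

The determinant has modulus at least one. Therefore $I_{\mathbf l}(\alpha)$ is analytic for $\mathrm{Re}\,\alpha>M$ and continuous up to $\alpha=M$. We evaluate it for large real $\alpha$, where all integrals below converge absolutely, and continue analytically afterwards.

### 2.2 The Matrix Integrations

For a matrix $A$ with positive Hermitian part,

$$
\det A^{-\alpha-n}=c\int_{P>0}dP\,\det P^{\alpha}\,e^{-\mathrm{tr}\,PA}.
$$

We use this for the determinant in Eq. (15) and for its complex conjugate, with integration matrices $P$ and $P'$. We set $T=P+P'$ and $P'-P=T^{1/2}\xi T^{1/2}$, which has a Jacobian proportional to $\det T^n$.

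We then rescale $\Psi\to T^{-1/2}\Psi$ and $X\to T^{-1/2}XT^{-1/2}$. This leaves $\hat\kappa$ unchanged. With $\beta=2\alpha-M$, the result is

$$
I_{\mathbf l}(\alpha)=c\int_{T>0}dT\,\det T^{\beta}e^{-\mathrm{tr}\,T}\int dX\;\mathcal B(X+T^{1/2}YT^{1/2})\,F_{\mathbf l}(X), \tag{16}
$$

where

$$
\mathcal B(Z)=\int_{\xi^2<1}d\xi\,\det(1-\xi^2)^\alpha e^{i\,\mathrm{tr}\,\xi Z},\qquad F_{\mathbf l}(X)=\int d\Psi\,e^{-\mathrm{tr}\,\Psi^\dagger\Psi}\chi_{\mathbf l}(V).
$$

For large $\alpha$, $\mathcal B$ is the Fourier transform of a compactly supported function with many continuous derivatives. It is therefore integrable, while $F_{\mathbf l}$ is bounded. This justifies the changes in the order of integration.

We introduce the functions

$$
\phi_l(w)=(1-w)^l(1+w)^{M-1-l}. \tag{17}
$$

Eqs. (5) and (14) give $\chi_{\mathbf l}(V)=c\,[\phi_{l_1}(-i\kappa),\dots,\phi_{l_M}(-i\kappa)](\hat\kappa)$. We apply Eq. (44) of Appendix 6.2 with $A=X^{-1}$, and multiply the $j$th column of the determinant by $x_j^{n-1}$. This yields

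$$
F_{\mathbf l}(X)=c\,[h_{l_1},\dots,h_{l_M},x^M,\dots,x^{n-1}](X), \tag{18}
$$

where

$$
h_l(x)=\int_0^\infty du\,e^{-u}(x+iu)^l(x-iu)^{M-1-l}.
$$

Since $F_{\mathbf l}$ depends only on eigenvalues, we may average $\mathcal B$ over the eigenvectors of $X$. We do this, and then the integral over the eigenvectors of $\xi$, with Eq. (43). The two Vandermonde determinants cancel the Jacobian $\Delta(\xi)^2$. By Eq. (45), the $T$ integration then replaces each factor $e^{i\xi_jy}$ by a constant times $(1-i\xi_jy)^{-\beta-1}$.

Andréief's identity does the integral over the eigenvalues $\xi_j$. In this way $\mathcal B$ is replaced by $c\,\det[\Theta(x_i,y_j)]/\Delta(x)\Delta(y)$, where

$$
\Theta(x,y)=\int_{-1}^1dw\,e^{iwx}\,\Omega_\alpha(w,iy),\qquad\Omega_\alpha(w,\eta)=\frac{(1-w^2)^\alpha}{(1-w\eta)^{\beta+1}} . \tag{19}
$$

The function $\Theta$ is real, and it decays in $x$ like a power that grows with $\alpha$. A second use of Andréief's identity, now for the $x_i$, gives

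$$
I_{\mathbf l}(\alpha)=\frac{c}{\Delta(y)}\det\Big[\int dx\,f_i(x)\,\Theta(x,y_j)\Big], \tag{20}
$$

where $f_1,\dots,f_n$ are the functions listed in Eq. (18).

It remains to evaluate the rows. By Fourier inversion, $x^j$ gives $2\pi i^j\,\partial_w^j\Omega_\alpha(0,iy)$.

For $l\ge0$, the function $h_l$ is analytic in the lower half plane. It is continuous and $O((1+|x|)^{M-1})$ up to the real axis. The substitution $u=ixw$, made on the negative imaginary axis and continued analytically, gives

$$
h_l(x)=(-i)^{M-1}(ix)^M\int_0^\infty dw\,\phi_l(w)\,e^{-ixw},\qquad\mathrm{Im}\,x<0 .
$$

We insert $h_l(x-i\varepsilon)$ in Eq. (20) and let $\varepsilon\to0$. The row becomes $2\pi(-i)^{M-1}\Phi_l(iy)$, with

$$
\Phi_l(\eta)=\int_0^1dw\,\phi_l(w)\,(-\partial_w)^M\Omega_\alpha(w,\eta). \tag{21}
$$

For $l<0$ we have $h_l=h_{M-1-l}^*$, so the row is the complex conjugate of one just found. We write it with the same prefactor, which defines the numbers $\Phi_l(iy_j)$.

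All rows are now analytic for $\mathrm{Re}\,\alpha>M-1$. Let $\mathcal D_{\mathbf l}$ be the determinant with the rows

$$
\Phi_{l_1},\dots,\Phi_{l_M},\qquad\partial_w^j\Omega_\alpha(0,\cdot)\quad(M\le j<n),
$$

evaluated at the points $\eta=iy_1,\dots,iy_n$. The identity $I_{\mathbf l}\mathcal D_{\mathbf l^0}=I_{\mathbf l^0}\mathcal D_{\mathbf l}$ holds for large $\alpha$, and hence down to $\alpha=M$. There we obtain

$$
\langle\chi_{\mathbf l}(V)\rangle=\mathcal D_{\mathbf l}/\mathcal D_{\mathbf l^0}. \tag{22}
$$

We show below that the denominator does not vanish.

### 2.3 Reduction to a Determinant of Order $M$

From here on $\alpha=\beta=M$, and we write $\Omega$ for $\Omega_M$. The derivative $\partial_w^j\Omega(0,\eta)$ is a polynomial in $\eta$ of degree exactly $j$.

For two functions of $w$, define

$$
\{\phi,\psi\}=\sum_{j=0}^{M-1}(-1)^j\phi^{(M-1-j)}\psi^{(j)} .
$$

Its derivative is $\phi^{(M)}\psi-(-1)^M\phi\,\psi^{(M)}$. Since $\Omega$ has a zero of order $M$ at $w=1$, integration by parts in Eq. (21) gives

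$$
\Phi_l(\eta)=\{\phi_l,\Omega\}\big|_{w=0}+\int_0^1dw\,\phi_l^{(M)}(w)\,\Omega(w,\eta),\qquad l\ge0. \tag{23}
$$

The first term is a polynomial in $\eta$ of degree less than $M$. The second term vanishes for $l<M$. For $l\ge M$, expanding $\phi_l$ in powers of $1+w$ shows that

$$
\phi_l^{(M)}(w)=(-2)^M\frac{l!}{(l-M)!}\,\frac{\phi_l(w)}{(1-w^2)^M}. \tag{24}
$$

We insert this in Eq. (23) and put $w=1/\lambda$. The integral becomes a multiple of $\int_1^\infty d\lambda\,(-1)^l\phi_l(\lambda)(\lambda-\eta)^{-M-1}$. We integrate by parts $M$ times and use Eq. (24) again. There are no boundary terms, and the second term of Eq. (23) equals

$$
(-4)^MM!\binom lM^2\int_1^\infty d\lambda\,\frac{\rho_l(\lambda)}{\lambda-\eta},\qquad\rho_l(\lambda)=\frac{(\lambda-1)^{l-M}}{(\lambda+1)^{l+1}} . \tag{25}
$$

We next construct linear functionals dual to the $\Phi_l$. For $0\le k<M$ let

$$
Q_k[\Phi]=\int_{-1}^1d\eta\,q_k(\eta)\,\Phi(\eta),\qquad q_k(\eta)=(1+\eta)^k(1-\eta)^{M-1-k}.
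$$

A beta integral gives

$$
Q_k[\Omega(w,\cdot)]=\psi_k(w),\qquad\psi_k(w)=2^M\,\frac{k!\,(M-1-k)!}{M!}\,q_k(w). \tag{26}
$$

This is a polynomial of degree $M-1$. Therefore $Q_k$ annihilates $\partial_w^j\Omega(0,\cdot)$ for all $j\ge M$.

Applying $Q_k$ to Eq. (23) gives $Q_k[\Phi_l]=\{\phi_l,\psi_k\}|_{w=1}$. At $w=1$ the functions $\phi_l$ and $\psi_k$ have zeros of orders $l$ and $M-1-k$, so the bracket vanishes for $l>k$. For $l<k$ both functions are polynomials of degree $M-1$, and the bracket is constant in $w$. Evaluating it at $w=-1$ shows that it vanishes again. For $l=k$ a single term survives. Thus, for all $l\ge0$,

$$
Q_k[\Phi_l]=\nu_k\,\delta_{kl},\qquad\nu_k=(-1)^k\,2^{2M-1}\,\frac{[k!\,(M-1-k)!]^2}{M!}. \tag{27}
$$

In particular, the rows of $\mathcal D_{\mathbf l^0}$ form a basis of the polynomials of degree less than $n$. Hence $\mathcal D_{\mathbf l^0}\ne0$.

In $\mathcal D_{\mathbf l}$ we may replace each $\Phi_l$ by the polynomial $\tilde\Phi_l$ of degree less than $n$ that interpolates it at the points $iy_j$. In the basis just found, the coefficient of $\Phi_k$ in $\tilde\Phi_l$ is $A_{lk}=Q_k[\tilde\Phi_l]/\nu_k$. Eq. (22) becomes

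$$
\langle\chi_{\mathbf l}(V)\rangle=\det\big[A_{l_i,M-j}\big]_{i,j=1}^M,\qquad A_{lk}=\delta_{lk}\quad\text{for }0\le l<M. \tag{28}
$$

Let $D(\eta)=\prod_j(1+i\eta/y_j)$. The polynomial interpolating $1/(\lambda-\eta)$ is $[1-D(\eta)/D(\lambda)]/(\lambda-\eta)$. For $l\ge M$ we have $Q_k[\Phi_l]=0$, so only the difference $\tilde\Phi_l-\Phi_l$ contributes to $A_{lk}$. Eqs. (25) and (27) then give

$$
A_{lk}=(-1)^{M-1-k}\,2M^2\binom lM^2\binom{M-1}k^2\int_1^\infty\! d\lambda\int_{-1}^1\!d\eta\,\frac{\rho_l(\lambda)\,q_k(\eta)}{\lambda-\eta}\,\frac{D(\eta)}{D(\lambda)} . \tag{29}
$$

To find the entries with $l<0$, take the label obtained from $\mathbf l^0$ by replacing $k$ with $l$. Its average is $(-1)^kA_{lk}$. The average of the complex conjugate character is $(-1)^kA_{M-1-l,M-1-k}$. Hence

$$
A_{lk}=A^*_{M-1-l,\,M-1-k}. \tag{30}
$$

By continuity, Eqs. (28) to (30) also hold when some of the $y_j$ coincide.

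## 3. Exact Results for All $t$

### 3.1 The Joint Distribution

For the matrix $Y$ of Section 1.3, $D(\eta)=(1+\sigma^2\eta^2)^m$ and $m\sigma^2\to2t$. The ratio $D(\eta)/D(\lambda)$ lies between 0 and 1. By dominated convergence, Eq. (29) tends to

$$
A_{lk}(t)=(-1)^{M-1-k}\,2M^2\binom lM^2\binom{M-1}k^2\int_1^\infty\! d\lambda\int_{-1}^1\!d\eta\,\frac{\rho_l(\lambda)\,q_k(\eta)}{\lambda-\eta}\,e^{-2t(\lambda^2-\eta^2)} \tag{31}
$$

for $l\ge M$. All character averages converge, so $V$ has a limiting distribution. Products of polynomials $f(S^{(1)})h(S^{(2)})$ span a dense set of continuous functions. Together with Eq. (9), this proves the following statement.

*As $N\to\infty$, the pair $(S^{(1)},S^{(2)})$ of the model (1) converges in distribution to $(U,UV)$. The matrix $U$ is Haar distributed on $\mathrm U(M)$. The matrix $V$ is independent of $U$ and invariant under conjugation, and its character averages are given by Eqs. (28), (30) and (31).*

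The statement also holds at $t=0$, where $V=1$. To see this, let $\sigma\to0$ in Eq. (29).

We can also write down the density of the eigenphases $\theta_j$ of $V$. We have $\big(\frac{\lambda-1}{\lambda+1}\big)^{l-M}\le e^{-(l-M)/\lambda}$, so for $t>0$ the $A_{lk}(t)$ decay faster than any power of $|l|$. We may therefore sum the character expansion of the density by the Cauchy–Binet formula. With Weyl's integration formula, this gives

$$
p(\theta_1,\dots,\theta_M)=\frac1{M!}\det[\mathcal K(\theta_i,\theta_j)],\qquad
\mathcal K(\theta,\theta')=\frac1{2\pi}\sum_{k=0}^{M-1}\sum_{l=-\infty}^{\infty}A_{lk}(t)\,e^{ik\theta-il\theta'} . \tag{32}
$$

Because $A_{lk}=\delta_{lk}$ for $0\le l<M$, this is a biorthogonal ensemble [19]. All correlation functions of the eigenphases are determinants of $\mathcal K$.

### 3.2 The Autocorrelation Function

Suppose that $h$ is a linear combination of matrix elements of the representation $\mathbf l$. Schur's lemma gives

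$$
\langle f(U)\,h(UV)\rangle=\frac{\langle\chi_{\mathbf l}(V)\rangle}{\chi_{\mathbf l}(1)}\,\langle f(U)\,h(U)\rangle . \tag{33}
$$

Every two-field correlator of polynomial observables is thus a finite sum of determinants (28).

For the conductance, $\delta g=2\,\mathrm{tr}(\hat P_1S\hat P_2S^\dagger)$, where $\hat P_i=P_i-M_i/M$ is traceless. This is a matrix element of the adjoint representation, whose character is $|\mathrm{tr}\,V|^2-1$ and whose dimension is $M^2-1$. The variance of $g$ is $4M_1^2M_2^2/[M^2(M^2-1)]$ [20].

The adjoint representation has the label $(M,M-2,\dots,1,-1)$. In Eq. (28), all rows except the first and the last are unit vectors, and the determinant reduces to

$$
A_{M,M-1}A_{-1,0}-A_{M,0}A_{-1,M-1}.
$$

Eq. (28) also gives $\langle\mathrm{tr}\,V\rangle=A_{M,M-1}$ and $\langle\det V\rangle=(-1)^{M-1}A_{M,0}$. With Eq. (30) we arrive at

$$
\langle|\mathrm{tr}\,V|^2\rangle-1=|\langle\mathrm{tr}\,V\rangle|^2-|\langle\det V\rangle|^2 . \tag{34}
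$$

By Eq. (31), $\langle\mathrm{tr}\,V\rangle=F_+(t)$ and $\langle\det V\rangle=F_-(t)$, where

$$
F_\pm(t)=2M^2\int_1^\infty d\lambda\int_{-1}^1d\eta\;\frac{(1\pm\eta)^{M-1}}{(1+\lambda)^{M+1}}\;\frac{e^{-2t(\lambda^2-\eta^2)}}{\lambda-\eta}. \tag{35}
$$

The function $F_+$ is a parametric two-point function of the type calculated in Ref. [8]. Inserting Eq. (34) in Eq. (33), we obtain our main result,

$$
\boxed{\;C(t,M)=\frac{4M_1^2M_2^2}{M^2(M^2-1)^2}\,\Big[F_+(t)^2-F_-(t)^2\Big]\;} \tag{36}
$$

for all $t\ge0$ and all $M_1,M_2\ge1$.

## 4. Asymptotic Behavior

In this section the leads are equal. Then $M$ is even, and the prefactor in Eq. (36) is $M^2/[4(M^2-1)^2]$.

We substitute $x=(1+\lambda)/2$ and $y=(1\pm\eta)/2$ in $F_\pm$. This gives

$$
F_\pm(t)=\mathrm E\Big[\frac{e^{-8t\,r_+r_-}}{r_\pm}\Big],\qquad r_+=x-y,\quad r_-=x+y-1. \tag{37}
$$

The symbol $\mathrm E$ denotes the average over independent variables $x>1$ and $0<y<1$ with densities $Mx^{-M-1}$ and $My^{M-1}$. Since $V=1$ at $t=0$, we have $F_+(0)=M$ and $F_-(0)=1$.

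### 4.1 The Regular Terms at Small $t$

For $1\le j\le M/2$, the coefficient of $t^j$ in $F_\pm$ is $(-8)^j\,\mathrm E[r_\pm^{j-1}r_\mp^{j}]/j!$. All these coefficients follow from $\mathrm E[x^k]=M/(M-k)$ and $\mathrm E[y^k]=M/(M+k)$. In particular,

$$
\mathrm E[r_-]=\frac{M^2+1}{M^2-1},\qquad\mathrm E[r_+]=\frac{2M}{M^2-1},
$$

and, for $M\ge4$,

$$
\mathrm E[r_+r_-^2]=\frac{2M(M^4+3M^2+12)}{(M^2-1)(M^2-4)(M^2-9)},\qquad
\mathrm E[r_+^2r_-]=\frac{2M^2(3M^2+13)}{(M^2-1)(M^2-4)(M^2-9)} .
$$

Eq. (36) then gives

$$
C=\frac{M^2}{4(M^2-1)}-\frac{4M^3}{(M^2-1)^2}\,t+\frac{16M^2(3M^4-11M^2+36)}{(M^2-1)^2(M^2-4)(M^2-9)}\,t^2+\dots \tag{38}
$$

For $M=2$ the last term is to be omitted. Eq. (38) coincides with the main result of Ref. [6]. That result was obtained by supersymmetry and computer algebra, so the agreement is an independent check of Eq. (36).

### 4.2 The Singular Term

Let $\mathcal R(\zeta)=e^{-\zeta}-\sum_{j\le M/2}(-\zeta)^j/j!$. After subtraction of its terms up to order $t^{M/2}$, the function $F_\pm$ equals $\mathrm E[\mathcal R(8tr_+r_-)/r_\pm]$.

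For $\mathrm{Re}\,\zeta\ge0$, both $|\mathcal R|$ and $|\zeta\mathcal R'|$ are bounded by a constant times $\min(|\zeta|^{M/2+1},|\zeta|^{M/2})$. The region $x<2$ therefore contributes $O(|t|^{M/2+1})$. For $x>2$ we have $r_\pm=x[1+O(1/x)]$. Replacing $r_\pm$ by $x$ causes an error of order

$$
\int_2^\infty\frac{dx}{x^{M+3}}\,\min\big(|tx^2|^{M/2+1},|tx^2|^{M/2}\big)=O\big(|t|^{M/2+1}\ln(1/|t|)\big).
$$

To this accuracy, the remainder is the same for both signs:

$$
M\int_0^\infty\frac{dx}{x^{M+2}}\,\mathcal R(8tx^2)=\frac M2\,\Gamma\Big(-\frac{M+1}2\Big)\,(8t)^{(M+1)/2}.
$$

In $F_+^2-F_-^2$ this term is multiplied by $2[F_+(0)-F_-(0)]=2(M-1)$. With $b^2=4t$, we find that $C$ is an even polynomial in $b$ of degree at most $M$, plus

$$
\gamma_M\,|b|^{M+1}+O\big(b^{M+2}\ln(1/|b|)\big),\qquad
\gamma_M=\frac{2^{(M+1)/2}M^3}{4(M-1)(M+1)^2}\,\Gamma\Big(-\frac{M+1}2\Big). \tag{39}
$$

The coefficient $\gamma_M$ never vanishes. Thus $C$ is non-analytic at zero field difference for every even $M$. For $M=2$,

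$$
C=\frac13-\frac89\,b^2+\frac{16\sqrt{2\pi}}{27}\,|b|^3+O\big(b^4\ln(1/|b|)\big). \tag{40}
$$

The cubic term accounts for the rise of $\partial^2C/\partial b^2$ proportional to $|b|$ in the simulations of Ref. [6].

The estimates above are uniform for $|\arg t|\le\pi/4$, so Cauchy's formula allows us to differentiate them. The $(M+1)$th derivative of $C$ with respect to $b$ therefore jumps by $2(M+1)!\,\gamma_M$ at $b=0$, and the next derivative is integrable on either side of that point. All derivatives are integrable at large $|b|$, because $|F_\pm(t)|\le F_\pm(\mathrm{Re}\,t)=O(1/|t|)$ in the same sector (Section 4.3). Integration by parts and the Riemann–Lebesgue lemma now give the tail of the power spectrum,

$$
\int_{-\infty}^\infty db\;e^{i\omega b}\,C\;\sim\;\frac{2\,(M+1)!\,|\gamma_M|}{\omega^{M+2}},\qquad\omega\to\infty . \tag{41}
$$

A squared Lorentzian has an exponentially decaying spectrum instead.

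The singularity has a natural interpretation, on which the derivation does not depend. The weight $x^{-M-2}$ that produces it has the same exponent as the tail of the distribution of delay times [21]. A rare narrow resonance with lifetime of order $x$ is shifted by its own width already when $|b|\sim1/x$.

### 4.3 Comparison with the Squared Lorentzian

Let $M\to\infty$ at fixed $t/M$. Then $r_-\to1$, and $Mr_+$ converges in distribution to a variable $s$ with density $se^{-s}$. The variables $1/(Mr_+)$ are uniformly integrable, since their mean is 1, as is the mean of $1/s$. Hence $F_+/M\to(1+8t/M)^{-1}$, while $F_-\le1$. We recover the result of Refs. [3–5],

$$
C\to\tfrac14\,(1+8t/M)^{-2}.
$$

For fixed $M$ and large $t$, the regime first studied in Ref. [7], the integrals (37) are dominated by the two corners $(x,y)=(1,1)$ and $(1,0)$, where $r_+r_-$ vanishes. Laplace's method gives

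$$
F_+=\frac{M^2}{8t}-\frac{M^3}{(8t)^2}+O(t^{-3}),\qquad F_-=O(t^{-2}).
$$

Therefore

$$
C=\frac{M^6}{256\,(M^2-1)^2\,t^2}\Big[1-\frac M{4t}+O(t^{-2})\Big]. \tag{42}
$$

The decay as $b^{-4}$ is thus exact for every $M$. The squared Lorentzian fails qualitatively only at the origin, where it misses the singular term (39).

## 5. Summary and Conclusions

We have determined the joint distribution of the scattering matrices of a chaotic cavity at two magnetic fields, for any number of ideal channels. The matrix $S^{(1)\dagger}S^{(2)}$ is independent of $S^{(1)}$, and its eigenphases form a determinantal point process.

This structure reduces the conductance autocorrelation function, previously known at finite $M$ only through asymptotic expansions and simulations, to the closed form (36). For equal leads the function has a singularity $|\Delta B|^{M+1}$, and its power spectrum has an algebraic tail with exponent $M+2$.

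The results apply at zero temperature and for fully broken time-reversal symmetry. Non-ideal contacts rescale the matrix $K$, so their joint distribution is an image of the one found here, but Eq. (36) does not carry over to them. The crossover to orthogonal symmetry is not covered, since the determinantal integrals of Section 2 are special to the unitary class.

## 6. Appendices

### 6.1 Resolvent Estimates

We prove the bounds (8). Let $z=i\delta/N$ and $G=(z-H)^{-1}$, and let $E_j$ be the eigenvalues of $H$. The anti-Hermitian part of $K(z)$ is non-positive, so $\|(1+iK)^{-1}\|\le1$. As a function of $K$ and $K^\dagger$, $h$ is therefore bounded and Lipschitz, with bounded first and second derivatives.

**First bound.** Let $w_j$ be the weight of the $j$th eigenvector on the channels. It is independent of the eigenvalues and has mean $M/N$. We have

$$
\|K(z)-K(0)\|\le\frac\delta N\sum_j\frac{w_j}{E_j^2}.
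$$

The mean level density of the GUE is at most a constant times $N$. A level with $|NE_j|<\sqrt\delta$ thus occurs with probability $O(\sqrt\delta)$. The other levels contribute $O(\sqrt\delta)$ to the mean of the right-hand side. Hence $\|h-h_\delta\|^2=O(\sqrt\delta)$, uniformly in $N$.

**Second bound.** We use $\partial_{\mu\nu}G_{ab}=G_{a\mu}G_{\nu b}$ and write $\bar G=N^{-1}\mathrm{tr}\,G$. By the chain rule, $L_\mu h_\delta$ is a sum of a fixed number of terms with bounded coefficients. These terms are

$$
\sum_\nu H_{\mu\nu}\partial_{\mu\nu}G_{ab}=G_{a\mu}(zG_{\mu b}-\delta_{\mu b}),
$$

$$
\frac1N\sum_\nu\partial_{\mu\nu}\partial_{\nu\mu}G_{ab}=G_{a\mu}G_{\mu b}\bar G+\frac1NG_{\mu\mu}(G^2)_{ab},
$$

$$
\frac1N\sum_\nu\partial_{\mu\nu}G_{ab}\,\partial_{\nu\mu}G_{cd}=\frac1NG_{a\mu}G_{\mu d}(G^2)_{cb},
$$

together with the transposed first expression and the variants in which factors $G$ are replaced by $G^\dagger$.

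The identity $G^\dagger G=-(N/\delta)\,\mathrm{Im}\,G$ bounds $N^{-1}|(G^2)_{cb}|$ and its variants by $|G_{cc}G_{bb}|^{1/2}/\delta$. It therefore suffices to bound the sixth moments of $\bar G$ and of the elements of $G$. By polarization and unitary invariance, the latter reduce to the sixth moment of $G_{11}$.

For $\bar G$ we use the standard loop equation. Gaussian integration by parts gives, for a polynomial $u(\bar G,\bar G^*)$,

$$
\langle(z\bar G-1-\bar G^2)\,u\rangle=N^{-3}\Big\langle\mathrm{tr}\,G^3\,\frac{\partial u}{\partial\bar G}+\mathrm{tr}(GG^{\dagger2})\,\frac{\partial u}{\partial\bar G^*}\Big\rangle .
$$

After division by $N^3$, both traces are at most $|\bar G|/\delta^2$ in modulus. The choice $u=\bar G\,\bar G^{*3}$ yields

$$
\langle|\bar G|^6\rangle\le|z|\,\langle|\bar G|^5\rangle+(1+4\delta^{-2})\langle|\bar G|^4\rangle .
$$

By Hölder's inequality, $\langle|\bar G|^6\rangle$ is bounded uniformly in $N$.

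Finally, $G_{11}$ has the distribution of $\sum_j\tau_j(z-E_j)^{-1}/\sum_j\tau_j$, where the $\tau_j$ are independent unit exponential variables. The sum $\sum_j\tau_j$ is independent of this ratio and has mean $N$. By Jensen's inequality, $\langle|G_{11}|^6\rangle$ is at most the sixth moment of

$$
\bar G+\frac1N\sum_j\frac{\tau_j-1}{z-E_j}.
$$

At fixed eigenvalues, the last sum has independent centered terms. Its sixth moment is at most a constant times $\big(N^{-2}\sum_j|z-E_j|^{-2}\big)^3\le(|\bar G|/\delta)^3$. This completes the proof of Eq. (8).

### 6.2 Matrix Integrals

The Harish-Chandra–Itzykson–Zuber formula [22] states that

$$
\int_{\mathrm U(n)}du\;e^{i\,\mathrm{tr}\,\xi uXu^\dagger}=\frac c{\Delta(\xi)}\,[e^{i\xi_1x},\dots,e^{i\xi_nx}](X). \tag{43}
$$

We need two further averages, for which see also Ref. [14]. Let $A$ and $Y$ be Hermitian $n\times n$ matrices with distinct non-zero eigenvalues. Let $\Psi$ be an $n\times M$ matrix with weight $e^{-\mathrm{tr}\,\Psi^\dagger\Psi}$, where $n\ge M$. Let $T>0$ have the weight $\det T^\beta e^{-\mathrm{tr}\,T}$, where $\beta\ge0$. For smooth functions $f_i$ of polynomial growth,

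$$
\big\langle[f_1,\dots,f_M](\Psi^\dagger A\Psi)\big\rangle=c\,[a^{n-M}f_1^{[0]},\dots,a^{n-M}f_M^{[0]},a^{n-M-1},\dots,1](A), \tag{44}
$$

$$
\big\langle[f_1,\dots,f_n](T^{1/2}YT^{1/2})\big\rangle=c\,[f_1^{[\beta]},\dots,f_n^{[\beta]}](Y), \tag{45}
$$

where $f^{[\beta]}(a)=\int_0^\infty du\,u^\beta e^{-u}f(ua)$.

When the $f_i$ are monomials, these equations are the classical averages of Schur polynomials $s_\pi$ over Wishart matrices [23]:

$$
\langle s_\pi(\Psi^\dagger A\Psi)\rangle=s_\pi(A)\prod_{j=1}^M\frac{(\pi_j+M-j)!}{(M-j)!},\qquad
\langle s_\pi(TY)\rangle=s_\pi(Y)\prod_{j=1}^n\frac{\Gamma(\beta+1+\pi_j+n-j)}{\Gamma(\beta+1+n-j)} .
$$

For general $f_i$, expand the determinant on the right-hand side of Eq. (44) or (45). Each side is then the integral of the function $[f_1,f_2,\dots]$ against a symmetric measure on the eigenvalues. The measure on the right may be signed, and both have exponential tails. They agree on all Schur polynomials, so they have the same moments and are equal.
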